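\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\Pur}{\mathrm{Pur}}
\newcommand{\Fake}{\mathrm{Fake}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Charged particle reconstruction with provably near-optimal efficiency and purity using QAOA on local sub-QUBOs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Provably near-optimal tracking with QAOA}
\institute{}
\maketitle

\begin{abstract}
Track reconstruction can be written as a quadratic unconstrained binary optimization (QUBO) problem and solved in small pieces with the Quantum Approximate Optimization Algorithm (QAOA). Existing methods of this kind carry no guarantee on efficiency or purity. We give one that does. A QAOA circuit with fixed angles samples a likelihood-ratio QUBO in a neighborhood of each hit. In a Poisson model of a barrel detector with fine resolution $\eps$, the method matches, to any prescribed accuracy, every classical or quantum algorithm whose product of efficiency and purity exceeds an explicit threshold. The number of qubits is independent of the particle multiplicity. With ten layers, it works up to multiplicities of order $\eps^{-16/9}$, and no algorithm works beyond that order. The standard triplet QUBO loses purity beyond $\eps^{-3/2}$ even when solved exactly. All results are analytical.

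\keywords{QUBO \and QAOA \and High Energy Physics \and track reconstruction \and percolation}
\end{abstract}

\section{Introduction}

Collider experiments study elementary particles by reconstructing what each collision produces. At the High-Luminosity Large Hadron Collider, about 200 collisions will overlap in one event, and grouping the detector hits into tracks will be among the most expensive steps of the data processing. Quantum algorithms are being explored for this task.

Okawa~\cite{okawa} split a tracking QUBO into six-qubit sub-QUBOs, solved them with the QAOA~\cite{farhi}, and observed efficiency and purity comparable to those of an annealing approach. Later solvers reached much larger events~\cite{sb}. These studies compare heuristics with one another. They leave open how much is lost by splitting the problem, and how much by the choice of the QUBO itself.

This paper gives a method for which both losses are bounded, and compares it with all possible algorithms in a statistical model of the event. The main observation is that one quantity, the probability $\chi$ of mistaking a true track for background, controls two things. It bounds the error of every algorithm from below, and it bounds the rate at which ambiguities spread through the event from above. Whenever accurate tracking is possible at all, it can therefore be done with sub-QUBOs of bounded size (Theorem~\ref{thm:main}). We also prove that the method tolerates polynomially higher multiplicity than the QUBO of Refs.~\cite{okawa,sb} (Theorem~\ref{thm:sep}). No simulation or hardware run is reported.

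\section{Track Reconstruction}

A charged particle leaves hits on successive detector layers. Two consecutive hits form a doublet, which we say \emph{starts} at the inner hit, and three form a triplet. As in Ref.~\cite{okawa}, an algorithm is judged by the doublets it returns.

\subsection{Current classical benchmarks}

The usual tools are the Kalman filter~\cite{kalman} and graph neural networks~\cite{gnn}. Scoring whole tracks by a likelihood ratio and selecting a disjoint set of them goes back to Sittler~\cite{sittler} and Morefield~\cite{morefield}. Fr\"uhwirth~\cite{hopfield} selected compatible tracks with a quadratic energy.

Guarantees are known for related two-frame problems. Oh, Russell and Sastry~\cite{oh} approximate single-scan association probabilities in polynomial time. Fan, Wee and Yang~\cite{fan} use decay of correlations to approximate locally the posterior of a matching between two point sets. Theirs is the closest rigorous result we know. For three or more frames, Adomaityte et al.~\cite{adomaityte} apply the cavity method to a model without geometry or background hits, and find a range in which recovery is possible but belief propagation fails.

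\subsection{Quantum approach}

The triplet QUBO of Bapst et al.~\cite{bapst} has one bit $T_i$ per triplet:
\begin{equation}
O(T)=\sum_i a_iT_i+\sum_{j<i}b_{ij}T_iT_j .
\label{eq:triplet}
\end{equation}
Here $b_{ij}=1$ for conflicting triplets, $b_{ij}=-S_{ij}$ for triplets that form a four-hit segment, and $b_{ij}=0$ otherwise. The strength $S_{ij}\le1$ tends to one for perfect alignment. The bias used in Refs.~\cite{okawa,sb} depends on the impact parameters:\footnote{The exponents are printed there without minus signs. We take the signs that penalize displaced triplets. Only Theorem~\ref{thm:sep}(c) depends on this reading.}
\begin{equation}
a_i=0.5\,\bigl(1-e^{-|d_0|/\gamma}\bigr)+0.2\,\bigl(1-e^{-|z_0|/\lambda}\bigr).
\label{eq:bias}
\end{equation}

Ref.~\cite{okawa} extracts sub-QUBOs by the method of Ref.~\cite{atobe}. With angular slices instead, 512 variables reproduce the full-QUBO performance up to about 5000 particles~\cite{schwaegerl}. The best results we know for Equation~\ref{eq:triplet} use simulated bifurcation, with efficiency above 95\% and purity above 84\% for TrackML events of up to about $10^4$ particles~\cite{sb}. Other recent proposals include a one-bit spectral filter~\cite{filter} and compact QUBOs for strip detectors~\cite{jwa}; see Ref.~\cite{review} for a review. Magano et al.~\cite{magano} prove quantum speedups for steps of conventional tracking. To our knowledge, none of these works bounds the distance from the best achievable efficiency and purity.

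\section{Event Model}
\label{sec:model}

The detector has $L\ge3$ layers. A \emph{tuple} $c$ is a set of at least three points on distinct layers. The particles of interest form a Poisson process of tuples with density $s(c)$. Background hits form an independent Poisson process with density $B(h)>0$. Both densities are integrable and known. A \emph{source} is a particle or a background hit. An algorithm sees only the unlabeled hits.

Write $\int_{c\ni h}$ for the integral over the other points of a tuple through $h$, summed over their layers. The density of particle hits is $\sigma(h)=\int_{c\ni h}s(c)$, and we assume $\sigma\le fB$ for a constant $f$. Define
\begin{gather}
z(c)=\frac{s(c)}{\prod_{h\in c}B(h)},\qquad
\chi=\sup_{h:\,\sigma(h)>0}\ \frac1{\sigma(h)}\int_{c\ni h}\frac{s(c)}{1+z(c)},\\
\Theta=(L-1)\,f\,(1+Lf)\,(1+f)^{L-2}.
\end{gather}
A \emph{candidate} is a tuple of observed hits with $z(c)>0$.

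The \emph{road} of two points consists of the other points of all tuples with $s>0$ that contain both. Let $\mu$ be an upper bound on
\begin{enumerate}
\item[(i)] the expected number of hits in any road, and
\item[(ii)] for any point $h$, the expected number of particles having two hits whose road contains $h$.
\end{enumerate}
For a function $\omega(c)\in[0,1]$ that vanishes where $s$ does, put
\begin{equation}
\Gamma(\omega)=\frac{\Theta}{f}\,\sup_h\int_{c\ni h}\omega(c)\prod_{h'\in c\setminus h}B(h'),
\qquad G=\Gamma(\mathbf 1_{s>0}).
\end{equation}
Clearly $\Gamma(\omega)\le G$. For $\omega=z/(1+z)$ the integrand equals $s(c)/[B(h)(1+z(c))]$, so
\begin{equation}
\Gamma\bigl(z/(1+z)\bigr)\le\Theta\chi .
\label{eq:key}
\end{equation}

We repeatedly use the Mecke formula~\cite[Chapter~4]{last}. For a Poisson process $\Pi$ with intensity $\Lambda$ and a function $F\ge0$, the sum over ordered lists $y=(y_1,\dots,y_k)$ of distinct points of $\Pi$ satisfies
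\begin{equation}
\E\sum_{y}F(y,\Pi)=\int\E\,F(y,\Pi\cup y)\,\Lambda^{k}(dy).
\label{eq:mecke}
\end{equation}

\subsubsection{The barrel model.}
Theorem~\ref{thm:general} holds in the generality above, which allows missing hits. The other theorems concern the following special case. Each layer is a torus of unit area, with azimuthal and longitudinal coordinates. For a helix of small curvature from the beam line, both coordinates are linear in the radius to leading order. A particle accordingly has the $L$ hits
\begin{equation}
h_l=h_1+\tau_lv+\eps\,\xi_l,\qquad 0=\tau_1<\tau_2=1<\dots<\tau_L,\qquad \xi_1=\xi_2=0 .
\end{equation}
The point $h_1$ is uniform. The slope $v$ is uniform in a square of area $A$ about the origin, small enough that no trajectory wraps around. The residuals $\xi=(\xi_3,\dots,\xi_L)$ have any joint density $g$ that is positive on a bounded set of volume $V$ and zero elsewhere. They may be correlated, as in multiple scattering. The variables $h_1$, $v$ and $\xi$ are independent. There are $n$ particles on average, and $B=n/f$. All parameters except $n$ and $\eps$ are fixed.

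For allowed slopes, $s=n\,g(\xi)/(A\eps^{2L-4})$. Hence
\begin{equation}
z=g(\xi)\Bigl(\frac{n_*}{n}\Bigr)^{L-1},\qquad
n_*=\Bigl(\frac{f^L}{A\,\eps^{2L-4}}\Bigr)^{1/(L-1)} .
\end{equation}
By translation invariance, $\sigma=n$ and
\begin{equation}
\chi=\int\frac{g(\xi)\,d\xi}{1+g(\xi)(n_*/n)^{L-1}},\qquad
G=\Theta V\Bigl(\frac n{n_*}\Bigr)^{L-1}.
\label{eq:barrel}
\end{equation}
Thus $\chi$ increases from 0 to 1 with $n/n_*$.

Two points of a tuple fix $v$ up to $O(\eps)$, so a road meets each layer in a set of diameter $O(\eps)$. In (ii), the particle's own hit on the layer of $h$ lies in the same road as $h$, hence within $O(\eps)$ of it. We may therefore take $\mu=O(n\eps^2)$. For $n=O(n_*)$ this is $O(\eps^{2/(L-1)})$, which tends to zero with $\eps$.

\section{Methodology}

We assign one bit $X_c$ to each candidate and use the QUBO
\begin{equation}
O'(X)=-\sum_cX_c\ln z(c)+\zeta\sum_{\{c,c'\}\text{ sharing a hit}}X_cX_{c'},\qquad\zeta\to\infty .
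\end{equation}
The weight $w(X)=e^{-O'(X)}$ is the product of $z(c)$ over the selected candidates if they are disjoint, and zero otherwise. The \emph{Gibbs distribution} on a set $U$ of candidates is proportional to $w$ on the selections from $U$. The following facts are standard~\cite{sittler,morefield}.

\begin{lemma}
\label{lem:post}
Given the hits, the set of true particles follows the Gibbs distribution on all candidates. In the Gibbs distribution on any set, a candidate $c$ is selected with probability at most $z(c)/(1+z(c))$.
\end{lemma}
\begin{proof}
The density of an event with particles $X$ is proportional to $\prod_{c\in X}s(c)$ times the product of $B$ over the remaining hits. This is $w(X)$ times the product of $B$ over all hits. For the second claim, deleting $c$ maps the selections with $c$ injectively to those without it and divides the weight by $z(c)$. \qed
\end{proof}

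Let $p_d$ be the resulting probability that a pair of hits $d$ is a true doublet. The method estimates these probabilities rather than searching for a ground state. A similar use of annealer samples in multi-target tracking was proposed in Ref.~\cite{mccormick}.

\subsection{QAOA implementation}
\label{sec:qaoa}

We sample by quantum rejection sampling~\cite{ozols}, arranged as an alternating operator ansatz~\cite{hadfield} with a Grover mixer~\cite{gm}. These circuit ingredients are known.

Let $U$ involve at most $K$ hits. A disjoint selection can be encoded with one qubit per candidate, or by letting each hit point to its successor, or to itself if it has none. We thus need
\begin{equation}
q=\min\bigl(|U|,\ K\lceil\log_2K\rceil\bigr)
\end{equation}
qubits and one flag qubit. Strings that encode no disjoint selection have weight zero.

Let $w_*$ be the largest weight. For $q\le5$ it is found by inspection. Otherwise the D\"urr--H\o yer algorithm~\cite{dh} finds it with probability at least $1/2$ in $O(2^{q/2})$ evaluations, and we repeat it as needed, starting from the empty selection. Put $u(X)=\frac12\min(1,w(X)/w_*)$ and prepare
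\begin{equation}
|\psi\rangle=2^{-q/2}\sum_X|X\rangle\Bigl(\sqrt{1-u(X)}\,|0\rangle+\sqrt{u(X)}\,|1\rangle\Bigr).
\end{equation}
This takes Hadamard gates and a controlled rotation, which can be compiled without further qubits using a number of gates that depends only on $q$. One QAOA layer applies the phase operator $e^{-i\pi|1\rangle\langle1|}$ to the flag and then the mixer $e^{-i\pi|\psi\rangle\langle\psi|}$. No angles are trained.

\begin{lemma}
\label{lem:qaoa}
Let $P=\lceil2^{q/2}\rceil$ and draw the number of layers uniformly from $0,\dots,P-1$. The flag is measured to be 1 with probability at least $1/4$. In that case, if $w_*$ is correct, $X$ follows the Gibbs distribution on $U$ exactly.
\end{lemma}
\begin{proof}
Let $\sin^2\vartheta=2^{-q}\sum_Xu(X)$, which lies in $[2^{-q-1},1/2]$. Then $\sin2\vartheta\ge2^{-q/2}$. Each layer is a product of two reflections and acts, up to a sign, as a rotation by $2\vartheta$ in the plane of the flagged and unflagged parts of $|\psi\rangle$. The flagged part therefore stays proportional to $\sum_X\sqrt{w(X)}|X\rangle|1\rangle$. As in Ref.~\cite{bbht}, its mean probability is
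\[
\frac1P\sum_{m=0}^{P-1}\sin^2\bigl((2m+1)\vartheta\bigr)=\frac12-\frac{\sin4P\vartheta}{4P\sin2\vartheta},
\]
which is at least $1/4$. \qed
\end{proof}

\subsection{Sub-QUBO method}

A \emph{path from a hit $h$} is a sequence of candidates in which the first contains $h$ and consecutive ones share a hit. The \emph{depth} of a candidate is the number of candidates in a shortest such path ending at it. Let $U_r(h)$ be the set of candidates of depth at most $r$.

The method has a radius $r$, a size limit $K\ge L$, a number of shots $M$ and a threshold $t\in[0,1]$. For each hit $h$, it proceeds as follows.
\begin{enumerate}
\item If $U_r(h)$ involves more than $K$ hits, set $\hat p_d=0$ for all $d$ starting at $h$.
\item Otherwise find $w_*$ for $U_r(h)$ with failure probability at most $1/(2M)$, and collect $M$ flagged shots. For each $d$ starting at $h$, let $\hat p_d$ be the fraction of shots in which $d$ is a doublet of a selected candidate.
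\item Return the doublets with $\hat p_d>t$.
\end{enumerate}
This takes at most $4M$ sampling runs per hit on average. Listing the candidates is a classical step, polynomial in the number of hits for fixed $L$.

The first lemma bounds the error from ignoring the rest of the event. It is the disagreement percolation argument of van den Berg and Maes~\cite{vdbm}.

\begin{lemma}
\label{lem:perc}
Fix the hits. Declare each candidate \emph{open} independently with probability $z/(1+z)$. Let $p'_d$ be the probability of $d$ in the Gibbs distribution on $U_r(h)$. Then
\[
\sum_{d\text{ starting at }h}|p_d-p'_d|\le2\Pr(\text{a path of open candidates from $h$ reaches depth }r).
\]
\end{lemma}
\begin{proof}
Condition the full distribution on the bits outside $U_r(h)$. What remains is the Gibbs distribution on a set $U$, obtained from $U'=U_r(h)$ by deleting some candidates of depth $r$. We couple samples on $U$ and $U'$.

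While the two sets differ, take a candidate $c$ that belongs to only one of them and sample its bit in that copy. By Lemma~\ref{lem:post}, this can be done so that $c$ is selected only if it is open. Remove $c$ from that set, and if it was selected, also remove the candidates that share a hit with it. Each copy is again Gibbs on its remaining set, and no candidate is treated twice. Once the sets agree, complete both samples identically.

A candidate on which the samples differ was selected in this loop, so it is open. It either has depth $r$ or shares a hit with a candidate selected earlier in the loop. It is thus joined to depth $r$ by open candidates. Each sample has at most one doublet starting at $h$, determined by the candidates containing $h$. Averaging over the outside bits gives the bound. \qed
\end{proof}

Candidates in a geometric event are correlated, because they are built from the same points. We control them with the following search, which is used only in the analysis.

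Add a fixed source $x$ to the event, and declare each candidate open independently with probability $\omega(c)$. Hits of revealed sources are called \emph{known}. At first only $x$ is revealed, and $F_0$ is its set of hits. Round $i\ge1$ examines the candidates that consist of one hit in $F_{i-1}$ and of hits from distinct unrevealed sources. It reveals all sources occurring in the open ones, and $F_i$ is the set of newly known hits.

The search \emph{aborts} as soon as more than $K$ hits are known. It also aborts if, at the start of a round, an unrevealed source has a hit in the road of two known hits, or has two hits whose road contains a known hit. After an abort, all further $F_i$ are empty.

\begin{lemma}
\label{lem:search}
For every $x$ and $\omega$:
\begin{enumerate}
\item[(a)] After $i$ rounds without abort, every open candidate meeting $F_0\cup\dots\cup F_{i-1}$ consists of known hits.
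\item[(b)] $\E|F_i|\le L\,\Gamma(\omega)^i$.
\item[(c)] The probability of an abort within $r$ rounds is at most
\begin{equation}
\eta=\frac{L(1+G)^r}{K}+rK^2\mu .
\label{eq:eta}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose such a candidate has an unknown hit at the start of round $i$. By induction it does not meet $F_0\cup\dots\cup F_{i-2}$. It cannot contain two known hits, since the unknown hit would lie in their road. It cannot contain two hits of one unrevealed source, since their road would contain a known hit. So it is examined in round $i$, and its sources are revealed.

(b) Condition on the sources revealed in each of the first $i-1$ rounds, with no abort. All that is known about the other sources is that they caused no abort and that the examined candidates involving them were closed. By Equation~\ref{eq:mecke}, their conditional law is the original Poisson law reweighted by a factor $\Psi(\Pi)$. This factor is a product of indicators and terms $1-\omega(c)$, and it can only decrease when sources are added. For $F\ge0$, Equation~\ref{eq:mecke} then gives
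\begin{equation}
\frac{\E\bigl[\Psi(\Pi)\sum_yF(y)\bigr]}{\E\,\Psi(\Pi)}
=\int F(y)\,\frac{\E\,\Psi(\Pi\cup y)}{\E\,\Psi(\Pi)}\,\Lambda^k(dy)\le\int F\,d\Lambda^k .
\label{eq:dom}
\end{equation}
Conditional expected counts are thus at most the unconditional ones. The candidates examined in round $i$ were not examined before, so each is still open with probability $\omega(c)$.

Consider such a candidate with $k\le L-1$ unknown hits. If $m$ of them come from particles, it reveals at most $k+(L-1)m$ hits. The density of particle hits is at most $fB$, and
\[
\sum_{m=0}^k\binom kmf^m\bigl(k+(L-1)m\bigr)=k(1+Lf)(1+f)^{k-1}\le\frac\Theta f .
\]
Each hit of $F_{i-1}$ therefore contributes at most $\Gamma(\omega)$ to the conditional mean of $|F_i|$. Since $|F_0|\le L$, (b) follows.

(c) By Markov's inequality, the size limit is exceeded with probability at most $(L/K)\sum_{i=0}^rG^i\le L(1+G)^r/K$. By Equation~\ref{eq:dom} and the definition of $\mu$, the other kind of abort has probability at most $\bigl(\binom K2+K\bigr)\mu\le K^2\mu$ in each round. \qed
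\end{proof}

\section{Results and Discussions}

Let $TP$ and $FP$ be the expected numbers of true and fake doublets returned. Let $N_D$ and $N_H$ be the expected numbers of true doublets and of hits in the event. We use the measures of Ref.~\cite{okawa}, with counts averaged over events, together with the fake rate:
\begin{equation}
\Eff=\frac{TP}{N_D},\qquad\Pur=\frac{TP}{TP+FP},\qquad\Fake=\frac{FP}{N_D}.
\end{equation}
Put $\Phi_t=(1-t)\,\Eff-t\,\Fake$. An \emph{algorithm} is any rule, possibly randomized, that maps the hits to a set of doublets. Its running time is unrestricted, so quantum algorithms are included.

\begin{theorem}
\label{thm:general}
In the general model, let $r=2j+1$ with $j\ge1$, and let $t\in[0,1]$. No algorithm has a value of $\Phi_t$ exceeding that of the method with threshold $t$ by more than
\begin{equation}
\frac{N_H}{N_D}\Bigl[\,2L(\Theta\chi)^j+\frac{3L(1+G)^r}K+2\sqrt{K/M}+3rK^2\mu\Bigr].
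\label{eq:bound}
\end{equation}
\end{theorem}
\begin{proof}
For any algorithm, $N_D\Phi_t=\E\sum_{d\text{ returned}}(p_d-t)$. This is largest when exactly the doublets with $p_d>t$ are returned. Where the method decides differently, it loses $|p_d-t|\le|p_d-\hat p_d|$. Its total loss is thus at most $\E\sum_d|p_d-\hat p_d|$. By Equation~\ref{eq:mecke}, it suffices to add a source $x$, fix a hit $h$ of $x$, and bound the expected sum over doublets starting at $h$ by the bracket in Equation~\ref{eq:bound}. There are three contributions.

\emph{Size limit.} Run the search with all candidates open. If it completes $r$ rounds without abort, then by Lemma~\ref{lem:search}(a) all hits of $U_r(h)$ are known, so there are at most $K$ of them. Step~1 therefore applies with probability at most $\eta$. It then costs $\sum_dp_d\le1$.

\emph{Finite radius.} Run the search with $\omega=z/(1+z)$. By induction on $i\ge1$, candidates meeting $F_{i-1}$ have depth at most $2i$, and particles revealed in round $i$ are candidates of depth at most $2i+1$. Suppose there is no abort in $j$ rounds and $F_j$ is empty. By Lemma~\ref{lem:search}(a), every open path from $h$ stays within $F_0\cup\dots\cup F_{j-1}$, and so at depth at most $2j<r$. By Lemma~\ref{lem:search}(b,c) and Equation~\ref{eq:key}, the supposition fails with probability at most $L(\Theta\chi)^j+\eta$. Lemma~\ref{lem:perc} bounds the cost by twice this number.

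\emph{Sampling.} If $w_*$ is correct, Lemma~\ref{lem:qaoa} gives $\E|\hat p_d-p'_d|\le\sqrt{p'_d/M}$. At most $K$ doublets of the sub-QUBO start at $h$, and their probabilities sum to at most one. By the Cauchy--Schwarz inequality, the total is at most $\sqrt{K/M}$. An incorrect $w_*$ adds at most $2/(2M)\le\sqrt{K/M}$.

The sum is $2L(\Theta\chi)^j+3\eta+2\sqrt{K/M}$, as required. \qed
\end{proof}

The bound is useful when $\Theta\chi<1$. The same $\chi$ limits every algorithm.

\begin{theorem}
\label{thm:limit}
In the barrel model, every algorithm satisfies
\begin{equation}
\Eff\cdot\Pur\le1-(1-\mu)\chi .
\label{eq:limit}
\end{equation}
The best achievable value of $\Eff\cdot\Pur$ does not increase with $n$. It tends to zero if $\eps\to0$ and $n/n_*\to\infty$.
\end{theorem}
\begin{proof}
Since $TP=\E\sum_{d\text{ returned}}p_d$, the Cauchy--Schwarz inequality gives
\[
TP^2\le(TP+FP)\;\E\sum_dp_d^2=(TP+FP)\;\E\sum_{d\text{ true}}p_d .
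\]
Use Equation~\ref{eq:mecke} to add a particle $x$, and let $d$ be one of its doublets. With probability at least $1-\mu$, no other source has a hit in the road of $d$. Every candidate has $L$ hits, so $x$ is then the only one containing $d$, and Lemma~\ref{lem:post} gives $p_d\le1-1/(1+z(x))$. In all cases $p_d\le1$. The average of $1/(1+z(x))$ over particles is $\chi$, which proves Equation~\ref{eq:limit}.

Now take an algorithm for multiplicity $n$ and an event of multiplicity $\alpha n$, with $\alpha<1$. Overlay an independent event of multiplicity $(1-\alpha)n$, run the algorithm, and keep the doublets whose hits are both original. Each source of the combined event is original independently with probability $\alpha$. So $TP$ and $N_D$ are multiplied by $\alpha$, and $FP$ by at most $\alpha$. Neither efficiency nor purity decreases.

For the last claim, apply Equation~\ref{eq:limit} at $n=Cn_*$, let $\eps\to0$, and then let $C\to\infty$. \qed
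\end{proof}

Together, the two theorems give the main result.

\begin{theorem}
\label{thm:main}
In the barrel model, fix $Q,\delta\in(0,1)$ with $Q>1-1/\Theta$. There are $r$, $K$, $M$ and $\eps_0>0$ such that the following holds for all $\eps<\eps_0$ and all $n$. If any algorithm attains efficiency $E_0$ and purity $P_0$ with $E_0P_0\ge Q$, then the method, with a suitable and possibly random threshold, attains
\[
\Eff\ge E_0-\delta,\qquad\Pur\ge P_0-\delta .
\]
It uses at most $K\lceil\log_2K\rceil+1$ qubits. This number is polynomial in $1/\delta$ and independent of $n$ and $\eps$.
\end{theorem}
\begin{proof}
Choose $C$ so that $\chi>1-Q/2$ at $n=Cn_*$. Choose $\mu_0\in(0,Q/2)$ so that $\rho=\Theta(1-Q)/(1-\mu_0)<1$. For small $\eps$ we have $\mu\le\mu_0$ whenever $n\le Cn_*$. At $n=Cn_*$ the right side of Equation~\ref{eq:limit} is then below $Q$. By monotonicity, the hypothesis forces $n<Cn_*$. Equations~\ref{eq:limit} and~\ref{eq:barrel} now give
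\[
\Theta\chi\le\rho<1,\qquad G\le\Theta VC^{L-1}.
\]
The ratio $N_H/N_D=L(1+1/f)/(L-1)$ is constant. Choose $j$, $K$, $M$ and $\eps_0$, in this order, so that each of the four terms contributes at most $Q\delta/4$ to Equation~\ref{eq:bound}. Then $j$ is logarithmic and $K$ is polynomial in $1/\delta$.

Let $\Fake_0$ be the fake rate of the competing algorithm. By Theorem~\ref{thm:general}, for every $t\in[0,1]$ some threshold gives
\[
(1-t)(\Eff-E_0)+t\,(\Fake_0-\Fake)\ge-Q\delta .
\]
There are finitely many distinct threshold rules, since $\hat p_d$ is a multiple of $1/M$. By the minimax theorem, one mixture of them has both $\Eff\ge E_0-Q\delta$ and $\Fake\le\Fake_0+Q\delta$. Its purity is at least $(E_0-Q\delta)/(E_0+\Fake_0)$. This is at least $P_0-\delta$, because $E_0\ge Q$. \qed
\end{proof}

For ten layers, $\Theta=9f(1+10f)(1+f)^8$. At $f=0.1$ this is about $3.86$, so the theorem covers every algorithm with $\Eff\cdot\Pur\ge0.75$. For $f\le0.05$ we have $\Theta<1$, and $Q$ may be arbitrarily small.

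We finally show that the improvement over Equation~\ref{eq:triplet} is strict. We need only that this QUBO rewards well-aligned five-hit tracks, as it was designed to do:
\begin{quote}
(P) For some fixed $\kappa>0$, any five hits on consecutive layers that lie within $\kappa\eps$, in each coordinate, of a trajectory with $\xi=0$ pass the preselection. Their three triplets have total energy at most $-1.3$.
\end{quote}
With Equation~\ref{eq:bias}, perfect alignment gives $S_{ij}=1$ and $d_0=0$, and hence an energy of at most $3(0.2)-2=-1.4$.

\begin{theorem}
\label{thm:sep}
In the barrel model with $L=10$, let $\eps\to0$ with $n\eps^{3/2}\to\infty$ and $n\eps^{16/9}\to0$. Assume (P).
\begin{enumerate}
\item[(a)] For any fixed $r\ge1$, $K\ge L$, $M\ge1$ and $t\in(0,1)$, the method has $\Eff\to1$ and $\Pur\to1$. This holds even if it skips all sub-QUBOs needing more than six qubits.
\item[(b)] Suppose a solver of Equation~\ref{eq:triplet} returns an assignment that no six-variable sub-QUBO can improve, or one whose expected energy is within $o(n)$ of the minimum. Then the doublets of the selected triplets have
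\[
\Pur\le\frac{18f}{1+18f}+o(1).
\]
\item[(c)] Suppose it returns a conflict-free assignment whose expected energy is within $o(n)$ of the conflict-free minimum, and then discards tracks with fewer than five hits, as in Ref.~\cite{bapst}. Then $\Eff$ and $\Pur$ do not both tend to one.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Here $n/n_*\to0$, so $G$, $\chi$ and $\mu$ tend to zero. Apply Lemma~\ref{lem:search} with all candidates open, one round, and a size limit that grows slowly enough for $\eta\to0$. With probability $1-o(1)$ there is no abort and $F_1$ is empty. A background hit then lies in no candidate, and a particle meets no candidate but itself. The sub-QUBO of that particle has one variable, which equals 1 in all $M$ shots except with average probability at most $M\chi$. So all but $o(n)$ hits, in expectation, are treated correctly. Each of the others starts at most $1/t$ returned doublets.

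(b) Call five background hits on layers 1 to 5 a \emph{chain} if the first two lie on a trajectory with $\xi=0$ and the others lie within $\kappa\eps$ of it in each coordinate. The expected number of chains through a given point is
\[
\Delta=A(2\kappa\eps)^6B^4\to\infty,
\]
and the expected total is $B\Delta$. We first find $(1-o(1))B$ disjoint chains, in expectation.

Two hits of a chain confine each other hit to an area $O(\eps^2)$, and $B\eps^2\to0$. By Equation~\ref{eq:mecke}, a given chain therefore shares two hits with another chain with probability $o(1)$. For the same reason, the number of chains through a given point has second moment $\Delta^2+\Delta+O(\Delta B\eps^2)$. The three terms count pairs that share no further hit, all further hits, or some of them.

Delete every chain that shares two hits with another, or that has a hit lying in more than $1+\Delta+\Delta^{2/3}$ chains. By Chebyshev's inequality, $(1-o(1))B\Delta$ chains remain in expectation. We now use the Pippenger--Spencer theorem in its maximum-degree form~\cite{ps,kahn}: for fixed $k$, a $k$-uniform hypergraph with degrees at most $D$ and codegrees $o(D)$ splits into $(1+o(1))D$ matchings as $D\to\infty$. The largest matching is the required family.

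If no selected triplet touches a chain of this family, then by (P) switching on its three triplets lowers the energy by at least $1.3$. These gains add over disjoint chains. Under either hypothesis, all but $o(n)$ chains are therefore touched, so at least $(1-o(1))B$ background hits lie in returned doublets. Such doublets are fake, and each has two hits. Hence $FP\ge(1-o(1))\,n/(2f)$, while $TP\le9n$.

(c) A conflict-free assignment consists of disjoint tracks, and its energy is the sum of theirs. Suppose $\Eff$ and $\Pur$ tend to one. In expectation, the retained tracks then contain all but $o(n)$ particle hits and only $o(n)$ background hits. The discarded tracks thus contain at most $10B+o(n)$ hits. Since $a_i\ge0$ and $S_{ij}\le1$, a track of at most four hits has energy at least $-1/4$ per hit. The discarded tracks therefore have total energy at least $-2.5B-o(n)$.

Apply the construction in (b) to layers 1 to 5 and, in the same way, to layers 6 to 10. This gives $2B-o(n)$ disjoint chains that avoid the retained tracks, with total energy at most $-2.6B+o(n)$. Substituting them for the discarded tracks creates no conflict and lowers the expected energy by at least $0.1B-o(n)$, a contradiction. \qed
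\end{proof}

At $f=0.1$, the purity bound in (b) is $9/14\approx0.64$. It applies to exact ground states, so no improvement in minimizing Equation~\ref{eq:triplet} can remove it. Our method reaches a multiplicity higher by a factor of order $\eps^{-5/18}$, and by Theorem~\ref{thm:limit} the exponent $16/9$ cannot be improved.

In the range of Theorem~\ref{thm:sep}, the gain comes from the choice of QUBO, since almost all candidates are isolated. The sampling matters when $n$ is comparable to $n_*$, where the number of fake candidates is proportional to the number of particles. Retuned coefficients, or a stricter length cut as suggested in Ref.~\cite{bapst}, can extend the range of the triplet QUBO. Every such variant is among the competitors in Theorem~\ref{thm:main}.

These results are statements about a model, and they do not establish an improvement on the TrackML figures of Refs.~\cite{okawa,sb}. The model assumes known densities and independent sources, whereas real events contain jets and correlated hits from soft particles. The constants in Theorem~\ref{thm:main} are conservative: they require far more than six qubits, and a smaller $\mu$ than a present detector should be expected to have. The circuit is taken to be noiseless, and its layers cost more gates than those of Ref.~\cite{okawa}. No quantum speedup is claimed, because sub-QUBOs of bounded size can also be enumerated classically. Testing how small $r$ and $K$ can be on realistic events is the natural next step.

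\end{document}
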